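\documentclass[oneside,english]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\M}{\mathrm{M}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mfp}{\mathfrak{p}}

\begin{document}

\title[Multilinear polynomials over commutative rings]{Values of multilinear polynomials on matrices over commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a multilinear polynomial with integer coefficients, one of which is $\pm1$, and let $R$ be a commutative Noetherian ring of dimension $d$. We prove that a square matrix over $R$ which satisfies the obvious trace condition is a value of $f$, provided that at every maximal ideal its eigenspaces have codimension at least $d+C(f)$. The same holds for every Lie polynomial which has coprime coefficients and is linear in one variable. It follows that, over every commutative ring, each large matrix in the span of the values of $f$ is a sum of two values.

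One value does not always suffice: we show that the analogue over $\Z$ of the L'vov--Kaplansky conjecture is false.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a commutative ring and let $\M_n(R)$ be the ring of $n\times n$ matrices over $R$. When $R$ is a field, Shoda \cite{Shoda} and Albert and Muckenhoupt \cite{AM} showed that the values of the polynomial $xy-yx$ on $\M_n(R)$ are exactly the matrices of trace zero. Laffey and Reams \cite{LR} extended this to $\Z$, and Stasinski \cite{St1,St2} to all principal ideal rings. In higher dimension the statement breaks down. Lissner \cite{Lissner} found trace zero matrices over polynomial rings which are not commutators, and further examples are due to Suwama \cite{Suwama}. Over an arbitrary ring, one has Mesyan's theorem \cite[Theorem~15]{Mesyan} that a trace zero matrix is a sum of two commutators.

The commutator is the simplest case of the L'vov--Kaplansky conjecture, which predicts that the values of a multilinear polynomial on matrices over a field form a vector space; see \cite{KBMRY,BM} for surveys. Vitas \cite{Vitas} has recently proved it for complex matrices which are large with respect to the polynomial. For an arbitrary non-constant polynomial, Bre\v{s}ar and Vol\v{c}i\v{c} \cite{BV} showed that every large complex matrix of trace zero is a difference of two values. Less is known over rings. Over commutative algebras in characteristic zero, a theorem of Bre\v{s}ar \cite{Bresar} writes commutators as sums of $7788$ differences of values (see \cite[Section~4.1]{BM}). Roy and Singh \cite{RS} have studied Engel polynomials over complete local principal ideal rings.

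In this paper we treat general polynomials and general rings together, and show that all obstructions other than the trace are confined to matrices close to a scalar. For $A\in\M_n(R)$, define
\[
\rho(A)=\min_{\mathfrak m,\lambda}\ \rk(A_{\mathfrak m}-\lambda1_n),
\]
where $\mathfrak m$ runs through the maximal ideals of $R$, $A_{\mathfrak m}$ is the reduction of $A$, and $\lambda$ runs through an algebraic closure of $R/\mathfrak m$. Let $f$ be an integer multilinear polynomial with a coefficient $\pm1$, or an integer Lie polynomial which has coprime coefficients and is linear in some variable. The traces of the values of $f$ are divisible by an integer $\tau$ which is read off from its coefficients; for example, $\tau=0$ if $f$ is a sum of commutators. Our main result (Theorem~\ref{thm:Main}) is that there is a constant $C(f)$ such that, for every Noetherian ring $R$ and every $A\in\M_n(R)$,
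\[
\tr A\in\tau R\quad\text{and}\quad\rho(A)\geq\dim R+C(f)\qquad\Longrightarrow\qquad A\text{ is a value of }f.
\]
The bound does not depend on $n$, and nothing is assumed about the residue fields. Thus the result applies to $\Z$, to Dedekind domains and to $\Z[t_1,\dots,t_d]$. It also holds for every non-zero multilinear polynomial over a field $K$, when $R$ is a $K$-algebra. More generally, it holds for every polynomial which has coprime coefficients and is linear in one variable, provided that $n$ is divisible by an integer $b(f)$.

We deduce the main result from a statement about arbitrary commutative rings (Theorem~\ref{thm:pivot}), in which the condition on $\rho(A)$ is replaced by the presence of an identity submatrix of bounded size off the diagonal. This also shows that over every commutative ring, each large matrix with trace in $\tau R$ is a sum of two values of $f$ (Corollary~\ref{cor:two}), which extends Mesyan's theorem from the commutator to all the polynomials above.

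The idea of the proof is to fix all the variables but one, so that $f$ becomes a linear operator in the remaining variable. The fixed matrices have integer entries and are block diagonal, with one large block and eight blocks of bounded size. On the off-diagonal blocks we need the operator to be invertible \emph{over} $\Z$. We achieve this with Skolem's theorem on unit values of polynomials at algebraic integers, followed by restriction of scalars (Section~\ref{sec:disjoint}). The large block is a block Toeplitz matrix, on which the operator is surjective up to a bounded number of rows and columns (Section~\ref{sec:T}). The identity submatrix lets us absorb this error by a conjugation, and a further conjugation makes the small diagonal blocks of $A$ vanish. Section~\ref{sec:comm} carries this out for the commutator, where the argument is short, and Section~\ref{sec:main} does the general case. Solving a commutator equation after making the diagonal vanish goes back to Shoda, and prescribing diagonal entries by conjugation to Fillmore \cite{Fillmore} and Laffey and Reams.

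In Section~\ref{sec:examples} we show that the conditions on $\rho(A)$ and on $n$ cannot be removed. In particular, the L'vov--Kaplansky conjecture is false over $\Z$. We do not determine which matrices with small $\rho(A)$ are values. For this reason our results do not contain the theorems of Stasinski and Vitas, and they do not settle the conjecture over fields.

Throughout, $\Lambda$ denotes either $\Z$ or a field, and $R$ is a commutative $\Lambda$-algebra. A polynomial over $\Lambda$ is \emph{primitive} if its coefficients generate the unit ideal. For sets of indices $I,J$, we write $A_{IJ}$ for the submatrix of $A$ with rows in $I$ and columns in $J$.

\section{Disjoint tuples}\label{sec:disjoint}

We fix a primitive polynomial
\[
f=\sum_{v,w}c_{v,w}\,v\,y\,w\in\Lambda\langle x_1,\dots,x_m,y\rangle,
\]
where $v,w$ run through words in $x_1,\dots,x_m$, and we let $\ell$ be its degree. Put $f^\natural=\sum c_{v,w}\,wv$, and let $\tau\in\Lambda$ generate the ideal of coefficients of $f^\natural$. By a \emph{tuple} $P$ of size $|P|=p$ we mean an $m$-tuple of $p\times p$ matrices. We have
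\begin{equation}\label{eq:trace}
\tr f(P,Y)=\tr(Yf^\natural(P)),
\end{equation}
so every value of $f$ on $\M_n(R)$ has trace in $\tau R$.

For two tuples $P,Q$, consider the operator
\[
\Phi_{P,Q}(Y)=\sum_{v,w}c_{v,w}\,v(P)\,Y\,w(Q)
\]
on $|P|\times|Q|$ matrices, and let $\Delta(P,Q)$ be its determinant. Thus $\Phi_{P,P}(Y)=f(P,Y)$. If $P$ is similar to a block triangular tuple with diagonal blocks $P',P''$, then $\Delta(P,Q)=\Delta(P',Q)\Delta(P'',Q)$, and likewise in the second argument. We call two tuples $P,Q$ over $\Lambda$ \emph{disjoint} if $\Delta(P,Q)\Delta(Q,P)$ is a unit. For $f=xy-yx$, this says that the characteristic polynomials have unit resultant.

In this section, $X$ and $X'$ denote tuples of size $\ell$ whose entries are independent indeterminates.

\begin{lem}\label{lem:primitive}
The polynomial $\Delta(X,X')$ is primitive. If $h\in\Lambda\langle x_1,\dots,x_m\rangle$ is primitive of degree at most $\ell$, then $\det h(X)$ is primitive.
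\end{lem}
\begin{proof}
We may reduce modulo a maximal ideal, and so assume that $\Lambda$ is a field. Let $(\alpha,\beta)$ be the lexicographically largest pair of lengths $(|v|,|w|)$ with $c_{v,w}\neq0$. Let $C_i$ be the matrix with an indeterminate $z_{i,a}$ in position $(a,a+1)$ for each $a\in\Z/\ell$ and zeros elsewhere, and define $C_i'$ similarly with new indeterminates. The coefficient of $s^{\alpha\ell^2}t^{\beta\ell^2}$ in $\Delta(sC,tC')$ is the determinant of
\[
Y\longmapsto\sum_{|v|=\alpha,\ |w|=\beta}c_{v,w}\,v(C)\,Y\,w(C').
\]
This operator sends the matrix unit $e_{a,a'}$ to a multiple of $e_{a-\alpha,a'+\beta}$. As $\alpha,\beta\leq\ell$, different pairs $(v,w)$ contribute different monomials to the multiplier, which is therefore non-zero. Hence the determinant is non-zero. The same argument applied to $hy$ proves the second assertion.
\end{proof}

Skolem's theorem \cite{Skolem} (rediscovered by Dade \cite{Dade}) states that a primitive polynomial over $\Z$, in any number of commuting variables, takes a unit value at some point whose coordinates are algebraic integers. Over a field, a non-zero polynomial takes a non-zero value over some finite separable extension, and we use this as the corresponding statement.

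Call a tuple $P$ over $\Lambda$ \emph{good} if $\Delta(P,X)\Delta(X,P)$ is primitive.

\begin{lem}\label{lem:Skolem}
Let $P_1,\dots,P_e$ be good tuples, where $e\geq0$. Then there exists a good tuple $G$ which is disjoint from every $P_i$, and such that $f^\natural(G)$ is $\tau$ times a matrix invertible over $\Lambda$.
\end{lem}
\begin{proof}
Let $h=f^\natural/\tau$, or $h=1$ if $\tau=0$. By Lemma~\ref{lem:primitive} and Gauss's lemma,
\[
\Delta(X,X')\,\Delta(X',X)\,\det h(X)\prod_{i=1}^e\Delta(P_i,X)\Delta(X,P_i)
\]
is primitive. It therefore takes a unit value at a point $(\theta,\theta')$ over a ring $\mathcal O$, where $\mathcal O$ is the ring of integers of a number field if $\Lambda=\Z$, and a finite separable extension of $\Lambda$ otherwise. Each factor is then a unit at this point.

Choose a $\Lambda$-basis of $\mathcal O^\ell$, and let $G$ be the tuple over $\Lambda$ which describes the action of $\theta$. Over an algebraic closure, $G$ is similar to the direct sum of the conjugates $\sigma(\theta)$. Hence $\Delta(P_i,G)$, $\Delta(G,P_i)$ and $\det h(G)$ are norms of units of $\mathcal O$, and so are units. Moreover,
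\[
\Delta(G,X)\Delta(X,G)=\prod_\sigma\Delta(\sigma(\theta),X)\,\Delta(X,\sigma(\theta)).
\]
The factor indexed by $\sigma$ takes a unit value at $X=\sigma(\theta')$, so it is non-zero modulo every maximal ideal. The same then holds for the product, and $G$ is good.
\end{proof}

In particular, good tuples exist. We define $b=b(f)$ to be the greatest common divisor of their sizes. Proposition~\ref{prop:b} will show that $b=1$ in the main cases of interest.

\section{The tuples $T$}\label{sec:T}

We now construct the large block. Its essential feature is that the number $k$ below does not depend on the size.

\begin{prop}\label{prop:T}
There exist a finite set $\mathcal S$ of good tuples and integers $k,n_0\geq1$ with the following property. For every $n\geq n_0$ divisible by $b$, there is a tuple $T$ over $\Lambda$ of size $n$ such that:
\begin{enumerate}
\item $T$ is block triangular, with diagonal blocks in $\mathcal S$.
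\item For every $R$, every $M\in\M_n(R)$ and every $c\in\tau R$, there exist matrices $Y,U,V$ over $R$, of sizes $n\times n$, $n\times k$ and $k\times n$, with
\[
f(T,Y)=M+UV\qquad\text{and}\qquad\tr f(T,Y)=c.
\]
\end{enumerate}
\end{prop}
\begin{proof}
Choose good tuples $F_1,\dots,F_e$ whose sizes have greatest common divisor $b$, and let $G$ be given by Lemma~\ref{lem:Skolem} for these tuples. Put $\mathcal S=\{F_1,\dots,F_e,G\}$. Let $P$ be the direct sum of $|G|$ copies of $F_1$, and $Q$ the direct sum of $|F_1|$ copies of $G$. Then $P$ and $Q$ are disjoint and have the same size $N$. For $h\geq1$, define
\[
T_h=1_h\otimes P+J\otimes(Q-P)=
\begin{pmatrix}P&Q-P&&\\&P&\ddots&\\&&\ddots&Q-P\\&&&P\end{pmatrix},
\]
where $J=\sum_ie_{i,i+1}\in\M_h(\Lambda)$.

Identify $B=\Lambda[s,t]/(s^h,t^h)$ with the module $\M_h(\Lambda)$ by sending $s^it^j$ to $J^ie_{h,1}J^j=e_{h-i,j+1}$. Left and right multiplication by $J$ become multiplication by $s$ and $t$. Thus $\Phi_{T_h,T_h}$ is the $B$-linear endomorphism of $B\otimes\M_N(\Lambda)$ induced by $\Phi_{P(s),P(t)}$, where $P(s)=P+s(Q-P)$. Multiplying by the adjugate shows that its image contains $\delta B\otimes\M_N(\Lambda)$, where
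\[
\delta(s,t)=\Delta(P(s),P(t))\in\Lambda[s,t].
\]
The polynomial $\delta$ has degree at most $D=N^2\ell$ in each variable, and it is primitive because $\delta(0,1)=\Delta(P,Q)$ is a unit.

Let $B_0\subseteq B$ be spanned by the monomials $s^it^j$ with $i<D$ or $j<D$. We claim that $B=\delta B+B_0$. As $B$ is a finitely generated $\Lambda$-module, it is enough to check this modulo each maximal ideal of $\Lambda$. Let $s^\alpha t^\beta$ be the lexicographically first monomial in the reduction of $\delta$. If $i,j\geq D$, then $s^{i-\alpha}t^{j-\beta}\delta$ is a non-zero multiple of $s^it^j$ plus a combination of later monomials. Only finitely many monomials are non-zero in $B$, so the claim follows by descending induction.

Now $B_0$ consists of the matrices supported in the union of the last $D$ rows and the first $D$ columns. Consequently, every matrix in $\M_{hN}(\Lambda)$ agrees with some $f(T_h,Y)$ outside a fixed set of at most $ND$ rows and $ND$ columns. By linearity in $Y$, the same is true over every $R$.

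Choose $n_1$ such that every multiple of $b$ which is at least $n_1$ is the size of a direct sum of copies of the $F_i$, and put $n_0=n_1+|G|+N$. For $n\geq n_0$ divisible by $b$, we can then form a tuple
\[
T=T_h\oplus G\oplus F
\]
of size $n$, where $h\geq1$ and $F$ is such a direct sum with $|F|<n_1+N$. This satisfies (1).

Given $M$ and $c$, take $Y=Y_1\oplus Y_2\oplus0$. We choose $Y_1$ so that $f(T_h,Y_1)$ agrees with the first diagonal block of $M$ outside $ND$ rows and $ND$ columns. By \eqref{eq:trace} and the choice of $G$, the trace of $f(G,Y_2)$ takes every value in $\tau R$, so we can choose $Y_2$ with $\tr f(T,Y)=c$. The matrix $f(T,Y)-M$ is supported in the union of at most $ND+n_0$ rows and as many columns. It therefore has the form $UV$ with $k=2(ND+n_0)$.
\end{proof}

\section{The commutator case}\label{sec:comm}

We say that $A\in\M_n(R)$ has a \emph{pivot of size $r$} if it is $\GL_n(R)$-conjugate to a matrix $A'$ with $A'_{IJ}=1_r$, for some disjoint ordered sets of indices $I,J$. The following lemma, which will also be used in the general case, explains the role of pivots.

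\begin{lem}\label{lem:absorb}
Let $A\in\M_n(R)$, and let $I,J,L$ be pairwise disjoint sets of indices with $A_{IJ}=1_t$. For any matrices $U$ and $V$ of sizes $|L|\times t$ and $t\times|L|$, there is a conjugate $A'$ of $A$ with
\[
A'_{IJ}=1_t\qquad\text{and}\qquad A'_{LL}=A_{LL}-A_{LJ}A_{IL}+UV.
\]
\end{lem}
\begin{proof}
Put $\alpha=V-A_{IL}$ and $\beta=U-A_{LJ}$. Let $N_1$ have $\alpha$ in the block $(J,L)$, and let $N_2$ have $\beta$ in the block $(L,I)$, with zeros elsewhere. The matrix $S=(1+N_1)(1-N_2)$ has inverse $(1+N_2)(1-N_1)$. In the columns $J\cup L$, the matrix $S$ agrees with $1+N_1$, and in the rows $I\cup L$, the matrix $S^{-1}$ agrees with $1+N_2$. Hence $A'=S^{-1}AS$ satisfies $A'_{IJ}=A_{IJ}$ and
\[
A'_{LL}=A_{LL}+A_{LJ}\alpha+\beta A_{IL}+\beta\alpha=A_{LL}-A_{LJ}A_{IL}+UV.\qedhere
\]
\end{proof}

For the commutator, all the blocks can be written down explicitly, and a pivot of size one is enough.

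\begin{prop}\label{prop:comm}
Let $R$ be any commutative ring and $n\geq4$. If $A\in\M_n(R)$ has trace zero and an off-diagonal entry which is a unit, then $A$ is a commutator.
\end{prop}
\begin{proof}
After a conjugation, the $(1,2)$-entry of $A$ is $1$. Let $L=\{3,\dots,n\}$, and let $C$ be the companion matrix of $t^{n-2}-t^{n-3}+1$, so that $Ce_i=e_{i+1}$ for $i<n-2$. Both $C$ and $C-1$ are invertible over $\Z$.

Given $M\in\M_{n-2}(R)$, define $Y_0$ by $Y_0e_1=0$ and $Y_0e_{i+1}=CY_0e_i-Me_i$. Then $[C,Y_0]-M$ is supported in the last column. By Lemma~\ref{lem:absorb} with $t=1$, we may therefore assume that $A_{LL}=[C,Y_0]$ for some $Y_0$. The top left $2\times2$ block of $A$ then has trace zero and $(1,2)$-entry $1$, so a lower unitriangular conjugation in the first two coordinates makes its diagonal zero.

Let $X=0\oplus1\oplus C$. On each off-diagonal block, the operator $\ad X$ is multiplication by $\pm1$, $\pm C$ or $\pm(C-1)$, and so is invertible. Each diagonal block of $A$ is also in the image of $\ad X$. Hence $A=[X,Y]$ for some $Y$.
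\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

We return to the polynomial $f$ of Section~\ref{sec:disjoint}. The next lemma replaces the $2\times2$ step in the preceding proof. Its first half is a version of the known method of writing commutators as sums of square-zero matrices; see \cite{Bresar}.

\begin{lem}\label{lem:hollow}
Let $H\in\M_{8u}(R)$ have trace zero. View $H$ as a $4\times4$ array of blocks $H_{ij}$ of size $2u$, and assume that $H_{12}=1_{2u}$. Then $H$ is conjugate to a matrix whose eight diagonal blocks of size $u$ are zero.
\end{lem}
\begin{proof}
Call a matrix in $\M_{2u}(R)$ \emph{special} if it is conjugate to one whose two diagonal blocks of size $u$ are zero. We first show that every $C\in\M_{2u}(R)$ of trace zero is a sum of four special matrices. For $Z,W\in\M_u(R)$, the matrix
\[
N(Z,W)=\begin{pmatrix}1&0\\W&1\end{pmatrix}\begin{pmatrix}0&Z\\0&0\end{pmatrix}\begin{pmatrix}1&0\\-W&1\end{pmatrix}
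\]
is special, with diagonal blocks $-ZW$ and $WZ$. Let $C',C''$ be the diagonal blocks of $C$. By \cite[Theorem~15]{Mesyan}, we can write $C'+C''=[Z_1,W_1]+[Z_2,W_2]$. Then
\[
C-N(-Z_1,W_1)-N(-Z_2,W_2)-N(C''+W_1Z_1+W_2Z_2,\,1)
\]
has zero diagonal blocks, as required.

Conjugating $H$ by a block elementary matrix in position $(2,j)$, where $j=3$ or $4$, adds an arbitrary matrix to $H_{1j}$ and does not change the rest of the first block row. We may thus assume that $H_{12}=H_{13}=H_{14}=1$. Write $\sum_jH_{jj}=C_1+\dots+C_4$ with each $C_j$ special. Let $E$ be the block unitriangular matrix with $C_j-H_{jj}$ in position $(j,1)$ for $j=2,3,4$, and with no other off-diagonal blocks. The diagonal blocks of $EHE^{-1}$ are $C_1,\dots,C_4$, and a block diagonal conjugation finishes the proof.
\end{proof}

\begin{thm}\label{thm:pivot}
Let $f$ be a primitive polynomial over $\Lambda$ which is linear in $y$. There exists an integer $r=r(f)$ with the following property. Let $R$ be any commutative $\Lambda$-algebra, and let $n$ be divisible by $b$. If $A\in\M_n(R)$ has trace in $\tau R$ and a pivot of size $r$, then $A$ is a value of $f$.
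\end{thm}
\begin{proof}
Let $\mathcal S$, $k$ and $n_0$ be as in Proposition~\ref{prop:T}. Applying Lemma~\ref{lem:Skolem} eight times, we obtain good tuples $G_1,\dots,G_8$ which are disjoint from one another and from every member of $\mathcal S$. Replacing each of them by a direct sum of copies of itself, we may assume that they have a common size $u\geq k$. This size is divisible by $b$. Put $r=4u+n_0$.

The set of values of $f$ is invariant under conjugation, so we may assume that $A_{IJ}=1_{2u}$, where $I$ consists of the first $2u$ indices and $J$ of the next $2u$. Let $K$ be the set of the first $8u$ indices, and let $L$ be its complement. Since $n\geq2r$, the number $|L|=n-8u$ is at least $n_0$, and it is divisible by $b$. Let $T$ be the tuple of size $|L|$ given by Proposition~\ref{prop:T}. There exist $Y_0,U,V$ with
\[
f(T,Y_0)=A_{LL}-A_{LJ}A_{IL}+UV,\qquad\tr f(T,Y_0)=\tr A,
\]
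and after adding zero columns to $U$ and zero rows to $V$, their inner size is $2u$. By Lemma~\ref{lem:absorb}, we may assume that $A_{LL}=f(T,Y_0)$, while still $A_{IJ}=1_{2u}$. Then $A_{KK}$ has trace zero. By Lemma~\ref{lem:hollow}, a conjugation in the coordinates $K$ makes the eight diagonal blocks of $A_{KK}$ zero, and this does not change $A_{LL}$.

Put $G_9=T$ and $P=G_1\oplus\dots\oplus G_9$. By Proposition~\ref{prop:T}(1), the tuples $G_1,\dots,G_9$ are pairwise disjoint. In block form, the equation $f(P,Y)=A$ reads
\[
\Phi_{G_i,G_j}(Y_{ij})=A_{ij},\qquad1\leq i,j\leq9.
\]
For $i\neq j$, the operator is invertible over $\Lambda$, hence over $R$. For $i=j\leq8$ we take $Y_{ii}=0$, and finally we take $Y_{99}=Y_0$.
\end{proof}

\begin{prop}\label{prop:b}
We have $b(f)=1$ in each of the following cases:
\begin{enumerate}
\item $f$ is a primitive Lie polynomial, linear in $y$.
\item $f$ is multilinear, and $y$ is the first letter of a monomial of $f$ whose coefficient is a unit.
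\end{enumerate}
\end{prop}
\begin{proof}
Let $g=\sum_wc_{1,w}w$ and $g'=\sum_vc_{v,1}v$, where $1$ is the empty word. For the zero tuple of size one, we have $\Delta(0,X)=\det g(X)$ and $\Delta(X,0)=\det g'(X)$.

In the first case, $f=h(\ad x_1,\dots,\ad x_m)(y)$ for a primitive polynomial $h$. Then $g'=h$, and $g$ is obtained from $h$ by reversing words and changing signs. By Lemma~\ref{lem:primitive}, the zero tuple of size one is good.

In the second case we use induction on the degree, the case of degree one being trivial. The polynomial $g$ is multilinear of smaller degree and has a unit coefficient. For large $n$, the permutation matrix of an $n$-cycle has trace zero and a pivot of size $r(g)$. By induction and Theorem~\ref{thm:pivot}, there is therefore a tuple $P$ over $\Lambda$, of any large size, with $g(P)$ invertible. Such a tuple is good. Indeed, $\Delta(X,P)$ takes the unit value $(\det g(P))^\ell$ at $X=0$. Moreover, as $f$ is multilinear, the homogeneous part of highest degree of $\Delta(P,X)$ is $(\det g(X))^{|P|}$, which is primitive by Lemma~\ref{lem:primitive}.
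\end{proof}

It remains to construct pivots over a Noetherian ring. We adapt the general position argument of Eisenbud and Evans \cite{EE}. The additional point is that all the eigenspaces must be avoided at once, including over small residue fields.

\begin{lem}\label{lem:vector}
Let $R$ be Noetherian of dimension $d$, and let $A\in\M_n(R)$ satisfy $\rho(A)>d$. Then there exists $w\in R^n$ such that $w$ and $Aw$ are linearly independent modulo every maximal ideal.
\end{lem}
\begin{proof}
For an $n\times q$ matrix $W$ over $R$ and a prime $\mfp$ with residue field $\kappa$, let $\nu(W,\mfp)$ be the minimum of the rank of $(A-\lambda)W$ over $\bar\kappa$, for $\lambda\in\bar\kappa$. This minimum is attained at an eigenvalue of $A$. Thus $\{\mfp:\nu(W,\mfp)\leq s\}$ is the image of a closed set under the finite map $\Spec R[t]/(\det(t-A))\to\Spec R$, and so is closed. Consider the condition
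\begin{equation}\label{eq:nu}
\nu(W,\mfp)\geq\min(q,\,1+\dim R/\mfp)\qquad\text{for all primes }\mfp.
\end{equation}
By the hypothesis and closedness, it holds for $W=1_n$. For $q=1$, it is the assertion of the lemma. It therefore suffices to pass from $q\geq2$ to $q-1$.

Let $W$ satisfy \eqref{eq:nu}. For $g\in\SL_q(R)$, let $W_g$ consist of the first $q-1$ columns of $Wg$. Since $\nu(W_g,\mfp)\geq\nu(W,\mfp)-1$, the matrix $W_g$ can fail \eqref{eq:nu} only at primes with
\[
s:=\nu(W,\mfp)=1+\dim R/\mfp<q.
\]
By \eqref{eq:nu}, such a prime is minimal in the closed set where $\nu(W,\cdot)\leq s$. Hence there are only finitely many of these exceptional primes.

Fix an exceptional prime $\mfp$. The condition $\nu(W_g,\mfp)\geq s$ defines an open subset $\Omega$ of $\SL_q$ over $\kappa$, again by closedness. We claim that $\Omega$ has a $\kappa$-point. It is enough to find a hyperplane in $\kappa^q$ which, over $\bar\kappa$, contains none of the non-zero spaces $K_\lambda=\ker((A-\lambda)W)$. On such a hyperplane, each $(A-\lambda)W$ either keeps its rank or has rank $q-1\geq s$.

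If $W$ has a non-zero kernel over $\kappa$, any hyperplane not containing this kernel will do. Otherwise, the subspaces $V_\pi=W^{-1}(\ker\pi(A))$ of $\kappa^q$ are independent, as $\pi$ runs through the monic irreducible polynomials over $\kappa$, and $K_\lambda\subseteq V_\pi\otimes\bar\kappa$ when $\pi(\lambda)=0$. If $K_\lambda\neq0$, choose a $\kappa$-linear form on $V_\pi$ which is non-zero on $K_\lambda$. It is then non-zero on the spaces belonging to all the roots of $\pi$, since these are conjugate over $\kappa$. The chosen forms have a common extension to $\kappa^q$, whose kernel is the required hyperplane.

Order the exceptional primes $\mfp_1,\mfp_2,\dots$ so that $\mfp_j\not\subseteq\mfp_i$ for $j<i$, and choose $a_i\in(\mfp_1\cdots\mfp_{i-1})\setminus\mfp_i$. The group generated by the elementary matrices with off-diagonal entry in $a_iR$ is trivial modulo $\mfp_1,\dots,\mfp_{i-1}$. Its image in $\SL_q$ over the residue field at $\mfp_i$ is the whole group if $R/\mfp_i$ is finite, and is Zariski dense otherwise. In either case, multiplying $g$ by a suitable element of this group moves it into the open set belonging to $\mfp_i$, without affecting the earlier primes. After finitely many steps, $W_g$ satisfies \eqref{eq:nu}.
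\end{proof}

\begin{thm}\label{thm:Main}
Let $f$ be a primitive polynomial over $\Lambda$ which is linear in $y$, and let $r=r(f)$. Let $R$ be a Noetherian $\Lambda$-algebra of dimension $d$, and let $n$ be divisible by $b(f)$. Then every $A\in\M_n(R)$ with
\[
\tr A\in\tau R\qquad\text{and}\qquad\rho(A)\geq d+4r
\]
is a value of $f$. The divisibility condition is vacuous if $f$ is a Lie polynomial, or is multilinear with a unit coefficient and $y$ is suitably chosen.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:pivot} and Proposition~\ref{prop:b}, it suffices to show that $A$ has a pivot of size $r$. Take $w$ as in Lemma~\ref{lem:vector}. Then $(w,Aw)$ defines a split injection $R^2\to R^n$. Its cokernel is stably free of rank $n-2>d$, and so is free by Bass's cancellation theorem \cite[Chapter~IV]{Bass}. In a basis beginning with $w,Aw$, the first column of $A$ is $e_2$.

Deleting the first two rows and columns lowers $\rho$ by at most $4$. We can therefore repeat the argument on the remaining coordinates, $r$ times in all. In the resulting basis, for each $j\leq r$, column $2j-1$ has entry $1$ in row $2j$ and zeros below it. With $I=\{2,4,\dots,2r\}$ and $J=\{1,3,\dots,2r-1\}$, the matrix $A_{IJ}$ is unitriangular. A change of basis in the coordinates $J$ turns it into $1_r$.
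\end{proof}

\begin{rem}
For the commutator, the first step of this proof and Proposition~\ref{prop:comm} give an explicit bound: if $n\geq d+4$, every trace zero matrix with $\rho(A)>d$ is a commutator.
\end{rem}

\begin{cor}\label{cor:two}
Let $f$ be as in Theorem~\ref{thm:pivot}, and let $n\geq4r(f)$ be divisible by $b(f)$. For every commutative $\Lambda$-algebra $R$, the span of the values of $f$ on $\M_n(R)$ is $\{A:\tr A\in\tau R\}$, and each of its elements is a sum of two values.
\end{cor}
\begin{proof}
Let $\tr A\in\tau R$, and choose pairwise disjoint sets $I,J,I',J'$ of $r$ indices each. Define $Z$ by $Z_{IJ}=1_r$ and $Z_{I'J'}=A_{I'J'}-1_r$, with zeros elsewhere. Both $Z$ and $A-Z$ have a pivot of size $r$ and trace in $\tau R$, so both are values by Theorem~\ref{thm:pivot}. The reverse inclusion is \eqref{eq:trace}.
\end{proof}

\section{Counterexamples over $\Z$}\label{sec:examples}

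Lissner's examples show that the condition on $\rho(A)$ in Theorem~\ref{thm:Main} cannot be omitted over polynomial rings. Over $\Z$ it can be omitted for the commutator, by \cite{LR}, but not for multilinear polynomials in general.

\begin{prop}
Let $f=xy-3yx$ and let $n$ be even. Then $1_n$ is a sum of two values of $f$ on $\M_n(\Z)$, but is not a value. In particular, the values of $f$ do not form an additive group.
\end{prop}
\begin{proof}
We have $1_2=f(e_{12},e_{21})+f(e_{22},-2e_{22})$, and the first assertion follows by taking direct sums. Suppose that $XY-3YX=1_n$. Since $XY$ and $YX$ have the same eigenvalues, the set of eigenvalues of $YX$ is stable under $\mu\mapsto3\mu+1$. This map multiplies $\mu+\frac12$ by $3$, so the only complex number with a finite orbit is $-\frac12$. But the eigenvalues of $YX$ are algebraic integers.
\end{proof}

Thus the number two in Corollary~\ref{cor:two} is best possible, even over $\Z$. There are also exceptions of trace zero for Lie polynomials.

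\begin{prop}
Let $n\equiv2\pmod4$. Then the trace zero matrix $1_n-ne_{11}$ is not a value of $[x,[x,y]]$ on $\M_n(\Z)$.
\end{prop}
\begin{proof}
Otherwise, reduction modulo $2$ gives $[X^2,Y]=1_n$ over $\overline{\mathbb F}_2$. The projection $E$ onto a Jordan block of $X^2$ commutes with $X^2$, so $\tr E=\tr(E[X^2,Y])=0$. Hence every Jordan block of $X^2$ has even size. In characteristic two, a Jordan block of $X$ of size $s$ gives Jordan blocks of $X^2$ of sizes $\lceil s/2\rceil$ and $\lfloor s/2\rfloor$. These are both even only if $4$ divides $s$. Therefore $4$ divides $n$, a contradiction.
\end{proof}

Finally, the divisibility condition in Theorem~\ref{thm:Main} is needed in general. The polynomial $f=y(5x-2)$ is primitive, with $\tau=1$. For odd $n$ and $X\in\M_n(\Z)$, we have $\det(5X-2)\equiv\pm2\pmod5$, so no element of $\GL_n(\Z)$ is a value of $f$. On the other hand, the permutation matrix $A$ of an $n$-cycle lies in $\GL_n(\Z)$ and has $\rho(A)=n-1$.

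\begin{thebibliography}{99}

\bibitem{AM} A.~A. Albert and B.~Muckenhoupt, \emph{On matrices of trace zero}, Michigan Math. J. \textbf{4} (1957), 1--3.

\bibitem{Bass} H.~Bass, \emph{Algebraic $K$-theory}, Benjamin, New York, 1968.

\bibitem{Bresar} M.~Bre\v{s}ar, \emph{Commutators and images of noncommutative polynomials}, Adv. Math. \textbf{374} (2020), 107346.

\bibitem{BM} M.~Bre\v{s}ar and C.~Mart\'{\i}nez, \emph{Waring problems across algebra}, arXiv:2603.07033.

\bibitem{BV} M.~Bre\v{s}ar and J.~Vol\v{c}i\v{c}, \emph{Matrix evaluations of noncommutative rational functions and Waring problems}, arXiv:2401.11564.

\bibitem{Dade} E.~C. Dade, \emph{Algebraic integral representations by arbitrary forms}, Mathematika \textbf{10} (1963), 96--100; correction, ibid. \textbf{11} (1964).

\bibitem{EE} D.~Eisenbud and E.~G. Evans, \emph{Generating modules efficiently: theorems from algebraic $K$-theory}, J. Algebra \textbf{27} (1973), 278--305.

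\bibitem{Fillmore} P.~A. Fillmore, \emph{On similarity and the diagonal of a matrix}, Amer. Math. Monthly \textbf{76} (1969), 167--169.

\bibitem{KBMRY} A.~Kanel-Belov, S.~Malev, L.~Rowen and R.~Yavich, \emph{Evaluations of noncommutative polynomials on algebras: methods and problems, and the L'vov--Kaplansky conjecture}, SIGMA \textbf{16} (2020), 071.

\bibitem{LR} T.~J. Laffey and R.~Reams, \emph{Integral similarity and commutators of integral matrices}, Linear Algebra Appl. \textbf{197/198} (1994), 671--689.

\bibitem{Lissner} D.~Lissner, \emph{Matrices over polynomial rings}, Trans. Amer. Math. Soc. \textbf{98} (1961), 285--305.

\bibitem{Mesyan} Z.~Mesyan, \emph{Commutator rings}, Bull. Austral. Math. Soc. \textbf{74} (2006), 279--288.

\bibitem{RS} A.~Roy and A.~Singh, \emph{Surjectivity of Engel maps over $\mathfrak{sl}_n(\mathcal O)$}, arXiv:2607.21171.

\bibitem{Shoda} K.~Shoda, \emph{Einige S\"atze \"uber Matrizen}, Japan. J. Math. \textbf{13} (1937), 361--365.

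\bibitem{Skolem} T.~Skolem, \emph{L\"osung gewisser Gleichungen in ganzen algebraischen Zahlen, insbesondere in Einheiten}, Skr. Norske Vid.-Akad. Oslo I, no.~10 (1934).

\bibitem{St1} A.~Stasinski, \emph{Similarity and commutators of matrices over principal ideal rings}, Trans. Amer. Math. Soc. \textbf{368} (2016), 2333--2354.

\bibitem{St2} A.~Stasinski, \emph{Commutators of trace zero matrices over principal ideal rings}, arXiv:1607.07205.

\bibitem{Suwama} M.~Suwama, \emph{On trace zero matrices and commutators}, arXiv:2111.04884.

\bibitem{Vitas} D.~Vitas, \emph{Asymptotic L'vov--Kaplansky conjecture}, arXiv:2612.07291.

\end{thebibliography}

\end{document}
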